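\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vf}{\varphi}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\title[Knot Floer homology and the monodromy]{Knot Floer homology and Floer homology of the monodromy: a proof without exact triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghiggini and Spano which identifies the next-to-bottom knot Floer homology of a fibred knot with the sharp fixed point Floer homology of its monodromy. We read a Hochschild complex off a nice Heegaard diagram and compare it with the fixed point complex by an action filtration.
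\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology \cite{OS1,Ra} assigns finite-dimensional vector spaces $\HFK(Y,K;i)$ to a null-homologous knot $K$, with a chosen Seifert surface, in a closed oriented three-manifold $Y$. Our coefficients are always in $\Z/2\Z$. If $K$ is fibred with fibre $S$ of genus $g$, the lowest nonzero group occurs at $i=-g$ and is one-dimensional, whatever the monodromy. Ghiggini and Spano showed that the next group is a fixed point Floer homology, whose definition we recall in Section~\ref{ss:fixed}. A bar denotes reversal of orientation.

\begin{Thm}[{\cite[Theorem 1.1]{GS}}]\label{main}
For every fibred knot $K\subset Y$ of genus $g$ with monodromy $\vf\colon S\to S$, the vector spaces $\HFK(\overline Y,\overline K;1-g)$ and $HF^\sharp(\vf)$ are isomorphic.
\end{Thm}

The purpose of this article is to give a simpler proof. We complete $S$ to a branched double cover $M$ of the plane and let $f$ be the composition of $\vf$ with a Hamiltonian diffeomorphism which is a translation at infinity. We define a complex $C(f)$ by counting immersed polygons in $M$, and prove that
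\begin{equation}\label{chain}
\dim\HFK(\overline Y,\overline K;1-g)+1=\dim H_*(C(f))=\dim HF(f)=\dim HF^\sharp(\vf)+1 .
\end{equation}
The first equality holds because $C(f)$ is a summand of the complex of a nice Heegaard diagram (Section~\ref{s:HF}). The last one is a change of conventions at the boundary (Section~\ref{s:end}).

The middle equality is the main point (Section~\ref{s:OC}). There is an open-closed map $C(f)\to CF(f)$, and its cone still makes sense if the graph of $f$ is replaced by another Lagrangian in $\overline M\times M$. When the translation is made very long, the graph breaks into $2g+1$ products of lines, which lie at widely separated levels of action. For each product the cone is a bar complex, and it is acyclic for an elementary reason. This treats all monodromies at once.

The proof in \cite{GS} starts from the map of Colin, Ghiggini and Honda \cite{CGH2}, which counts multisections of degree $2g$ by means of the ECH index. It establishes two exact triangles, compares them through a homotopy of homotopies, and concludes by induction on a factorisation of $\vf$ into Dehn twists. The later proof in \cite{CGH3} relies on the isomorphism between Heegaard Floer homology and embedded contact homology. Ni's related result \cite{Ni} relies on the isomorphisms of Heegaard Floer and periodic Floer homology with monopole Floer homology. We use none of these tools. Our inputs are the three basic facts listed in Section~\ref{ss:HFK} and the usual transversality, compactness and gluing theory for exact holomorphic strips and polygons. We do not compare our isomorphism with the particular map constructed in \cite{GS}.

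Several of the ideas have earlier sources. Lipshitz, Ozsv\'ath and Thurston \cite{LOT} expressed knot Floer homology as a Hochschild homology using bordered Floer theory. Section~\ref{s:HF} is a direct proof of a version of this in one grading, and it uses the triangular grid of Auroux \cite{Au} and Zarev \cite{Za}. Kotelskiy \cite{Ko} conjectured the comparison between Hochschild homology and fixed point Floer homology. He also proposed to approach it through a branched cover and an open-closed map, as a case of a conjecture of Seidel; related work of Bai and Seidel was announced in \cite{Bai}. Breaking the diagonal into products of thimbles by a long flow was suggested by Donaldson \cite[Remark 18.28]{Se}, and Wang \cite{Wa} used the resulting action filtration to study pairs of compact Lagrangians. Here we apply such a filtration to the whole cone of the open-closed map, so that we never have to compute the map itself.

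\section{Preliminaries}

\subsection{Knot Floer homology}\label{ss:HFK}
Alexander gradings are taken with respect to the fibre. We use the following facts.
\begin{itemize}
\item[(K1)] The dimension of $\HFK(Y,K;i)$ is unchanged if we reverse the orientation of $Y$, the orientation of $K$ or the sign of $i$. If $K$ is fibred of genus $g$, it is $0$ for $|i|>g$ and $1$ for $|i|=g$. See \cite[Sections 3 and 5]{OS1} and \cite[Theorem 1.1]{OS2}.
\item[(K2)] An admissible Heegaard diagram for $K$ with four basepoints, all avoided by the differential, computes $\HFK(Y,K)\otimes V$. Here $V$ has two generators, in consecutive Alexander gradings. See \cite[Section 2]{MOS} and \cite[Proposition 9.2]{Ju2}.
\item[(K3)] Suppose that the diagram is \emph{nice}: every region without a basepoint is a bigon or a square. Then a domain of index one avoiding the basepoints has a holomorphic representative if and only if it is an empty embedded bigon or square, in which case it counts once. See \cite[Theorems 3.3 and 3.4]{SW} and \cite[Section 7]{Ju1}.
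\end{itemize}

\subsection{Fixed point Floer homology}\label{ss:fixed}
Let $\omega=d\lambda$ be an area form on a surface, and define Hamiltonian vector fields by $\iota_{X_H}\omega=dH$. For an exact symplectomorphism $\phi$ with nondegenerate fixed points, $CF(\phi)$ is generated by the fixed points. Its differential counts maps $u$ with $u(s,t+1)=\phi(u(s,t))$ which are holomorphic for a generic $t$-dependent complex structure. The input is always at $s=-\infty$. After the substitution $(s,t)\mapsto(-s,-t)$, these are the holomorphic sections counted in \cite{GS}.

Where $\phi$ is the time-one map of $H$, we can use the flow to make $u$ periodic in $t$. The equation then says that $du+X_H\otimes dt$ is complex linear, and its $t$-independent solutions are downward gradient lines of $H$.

To define $HF^\sharp$, take collar coordinates $(\rho,\theta)$ on $S$, with $\omega=d\rho\wedge d\theta$ and $\rho$ increasing outwards. Take an exact representative of the monodromy which, in the collar, is the time-one map of a function $G_0(\rho)$ with a nondegenerate minimum along $\partial S$. Extend the collar slightly and perturb $G_0$ so that its critical circle becomes a minimum $e$ and a saddle. If $\widehat\vf$ is the resulting map, then $e$ is a cycle and
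\[ HF^\sharp(\vf)=H_*\bigl(CF(\widehat\vf)/\langle e\rangle\bigr). \]
From now on $\vf$ denotes the exact representative obtained instead by making $G_0$ constant near $\partial S$.

\subsection{The page as a branched cover}
Put $n=2g+1$. Let $W=(x,y)\colon M\to\R^2=\C$ be the double cover branched over the points $(-k,-k)$, $1\le k\le n$, and let $p_k$ be the ramification points. The surface $M$ has genus $g$ and one end. Call its complex structure $I$. Choose an area form $\omega$ which equals $dx\wedge dy$ outside small discs around the $p_k$, and equals $2\,d\zeta_1\wedge d\zeta_2$ near $p_k$, where $\zeta=(\zeta_1,\zeta_2)$ is a complex coordinate with $W=W(p_k)+\zeta^2$.

Embed $S$ in $M_-=\{y<0\}$, preserving area, so that its complement is an annulus. Extend $\lambda$ to a primitive of $\omega$, and extend $\vf$ by the identity. Whenever general position is needed, we perturb $\vf$ by a Hamiltonian isotopy with compact support in $M_-$.

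Let $\psi_t$ be the Hamiltonian flow of $-y$. It moves points horizontally to the left, with unit speed outside the small discs. The $p_k$ are its saddle points. We set
\[ \kappa=4n,\qquad f=\psi_\kappa\circ\vf . \]
The unstable manifold $b_k$ of $p_k$ is the preimage of the horizontal ray going left from $(-k,-k)$. The stable manifold $b_k^*$ is the preimage of the ray going right. Let $a_k$ be the preimage of the path
\[ (-k,-k)\to(-k,k)\to(k-2n-1,k)\to(k-2n-1,+\infty), \]
with its bends rounded; see Figure~\ref{fig}. All these are properly embedded lines. For $i<j$ the lines $a_i$ and $a_j$ meet in the two points over $(-j,i)$, one in each sheet of $\{y>0\}$. We call these points \emph{letters} and write $r_{ij}$ for either of them.

Finally put $c_k=f(a_k)$, $\ba=\bigcup a_k$ and $\bc=\bigcup c_k$. Then $\ba\subset\{-2n\le x\le-1\}$, and above the \emph{axis} $\{y=0\}$ the set $\bc$ is a translate of $\ba$ which is disjoint from $\ba$.

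\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,font=\small]
\draw[gray] (-7,0)--(1,0);
\foreach \k in {1,2,3}{
 \draw[thick,rounded corners=3pt] (-\k,-\k)--(-\k,\k)--(\k-7,\k)--(\k-7,4);
 \node[above] at (\k-7,4) {$a_\k$};
 \draw[dashed] (-\k,-\k)--(-7,-\k) node[left]{$b_\k$};
 \draw[dotted,thick] (-\k,-\k)--(1,-\k) node[right]{$b_\k^*$};
 \fill (-\k,-\k) circle (3.5pt);}
\begin{scope}[xshift=12.5cm]
\draw[gray] (-8,0)--(0,0);
\foreach \k in {1,2,3}{
 \draw[thick] (-\k,\k)--(-\k,0) node[below]{$\alpha_\k$};
 \draw[rounded corners=3pt] (-\k,\k)--(-\k-4,\k)--(-\k-4,0);
 \node[below] at (-\k-4,0) {$\beta_\k$};
 \fill (-\k,\k) circle (3.5pt);
 \node[above right] at (-\k,\k) {$d_\k$};}
\draw (-4,0) circle (3pt);
\node[above] at (-4,0) {$z$};
\end{scope}
\end{tikzpicture}
\caption{Projections to the plane for $n=3$. Left: the lines in $M$. Right: the upper half of the Heegaard diagram, with $w$ at infinity.}\label{fig}
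\end{figure}

\subsection{Polygons and the complex $C(f)$}
A \emph{polygon} on lines $\ell_0,\dots,\ell_m$ is an orientation-preserving immersed disc with convex corners whose sides lie on these lines in counterclockwise order. The corner between $\ell_m$ and $\ell_0$ is its output and the other corners are its inputs. Holomorphic discs of this kind in a surface are automatically regular, and the rigid ones are exactly the polygons \cite[Section 13]{Se}. Counting them gives the operations $\mu^m$ on the complexes $CF(\ell,\ell')$.

A \emph{word} consists of indices $i_0<\dots<i_m$, with $m\ge0$, and letters $r_l\in a_{i_{l-1}}\cap a_{i_l}$ for $1\le l\le m$. The generators $(q;r_1,\dots,r_m)$ of $C(f)$ consist of a word and a point $q\in c_{i_m}\cap a_{i_0}$. The differential is $\partial_0+\partial_1$, where:
\begin{itemize}
\item $\partial_0$ is the sum over all ways of replacing two consecutive letters $r_{ij},r_{jk}$ which lie in the same sheet by the letter $r_{ik}$ of that sheet;
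\item $\partial_1$ counts, for $0\le l\le l'\le m$, the polygons on $c_{i_{l'}},\dots,c_{i_m},a_{i_0},\dots,a_{i_l}$ with inputs $f(r_{l'+1}),\dots,f(r_m),q,r_1,\dots,r_l$. A polygon with output $q'$ contributes $(q';r_{l+1},\dots,r_{l'})$. We say that it \emph{reads} the other letters.
\end{itemize}
By part (1) of the next lemma, $C(f)$ is the reduced Hochschild complex of the directed category of the $a_k$ with coefficients in the bimodule $CF(c_j,a_i)$. In particular its differential squares to zero.

\begin{Lemma}\label{polygons}
\textup{(1)} The only polygons on $a_{i_0},\dots,a_{i_m}$, with $i_0<\dots<i_m$, are the triangles with inputs $r_{ij},r_{jk}$ and output $r_{ik}$ which lie over $[-k,-j]\times[i,j]$.

\textup{(2)} The part above the axis of a polygon counted by $\partial_1$ has one component for each letter $r_{ij}$ that it reads. This component is a lift of $[-j,-i]\times[0,i]$, or the image of such a lift under $f$.
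\end{Lemma}
\begin{proof}
At an input $r_{ij}$ the boundary turns left from $a_i$ onto $a_j$, so its direction changes either from east to north or from west to south. In the first case it arrives along a part of $a_i$ which meets only lines $a_k$ with $k>j$. The preceding corner must then be the output of a polygon as in (1). In the second case it descends along $a_j$, and can have no further input before it reaches the axis.

A polygon covers no unbounded component of the complement of the lines. In (1) it therefore stays above the axis, in one sheet, where there are no bigons. So it has exactly two inputs, one of each kind, and is the stated triangle.

In (2) all inputs $r_{ij}$ are of the second kind. The boundary thus rises from the axis along $a_i$ and returns to it along $a_j$, going around $[-j,-i]\times[0,i]$. The same holds for $\bc$. These rectangles have disjoint interiors, and the multiplicities of the polygon are determined by its boundary, which gives the claim.
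\end{proof}

\begin{Lemma}\label{isotopy}
The homology of $C(f)$ is unchanged by smooth isotopies of $f$ with compact support in $M_-$. It can also be computed with a generic $t$-dependent complex structure equal to $I$ outside a compact set.
\end{Lemma}
\begin{proof}
Regard a polygon as a holomorphic strip from $q$ to $q'$, with its other corners at unconstrained boundary points, and let $\bc$ and the complex structure depend on $s$. This gives the usual continuation maps and homotopies. Areas are bounded because each $c_k$ is contractible, so that its isotopy is exact. The open mapping theorem keeps the strips in a compact set. The triangles of Lemma~\ref{polygons}(1) and their translates do not move, so $\partial_0$ stays the same.
\end{proof}

\section{From knot Floer homology to $C(f)$}\label{s:HF}

In this section we prove the first equality of \eqref{chain}.

\begin{Prop}\label{first}
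$\dim H_*(C(f))=\dim\HFK(\overline Y,\overline K;1-g)+1$.
\end{Prop}

\subsection{The Heegaard diagram}
Let $F$ be the subset $\{y\le0\}$ of $M$, compactified by two points $w_1,w_2$ over $\infty$. It is a copy of the page. Its double $\Sigma$ is the double cover of the sphere branched over the points $(-k,\pm k)$. Let $d_k\in\Sigma$ be the point over $(-k,k)$. Let $\alpha_k$ be the preimage of the segment from $(-k,-k)$ to $(-k,k)$. Let $\beta_k$ be the union of $c_k\cap F$ with the preimage of
\[ (-k-\kappa,0)\to(-k-\kappa,k)\to(-k,k). \]
Place $z_1,z_2$ over $(-n-1,0)$. The intersection points above the axis are the $d_k$ and, for $i<j$, the two points of $\beta_i\cap\alpha_j$ over $(-j,i)$. We identify the latter with the letters $r_{ij}$, matching the sheets along the axis.

Let $\bb'\subset F$ be the mirror image of the upper half of the $\beta$-curves. It is isotopic to $\psi_\kappa(\ba)\cap F$ relative to the endpoints, as one sees by letting $\kappa$ decrease to $0$ in both. So the $\alpha$-curves are the double of $\ba\cap F$, and the $\beta$-curves are isotopic to the image under $\vf\cup\mathrm{id}$ of the double of $\bb'$. Both arc systems cut $F$ into two discs, each containing one $z_i$ and one $w_j$. The basepoints cut $\partial F$ into four arcs, which alternately miss the $\alpha$-curves and the $\beta$-curves. We have thus described the usual Heegaard splitting of the open book and, up to orientations, a four-pointed diagram for its binding $K=\partial F$.

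Two opposite quadrants at each $d_k$ belong to regions containing a basepoint. As in \cite{HKM}, a nonnegative periodic domain avoiding the basepoints must then vanish around every $d_k$, and hence everywhere. So the diagram is admissible.

Let $\nu(\mathbf x)$ be the number of coordinates of a generator $\mathbf x$ which lie in $F$. The difference of two Alexander gradings is the intersection number of the Seifert surface $F$ with the cycle formed by the gradient lines through the two generators. Hence $\nu$ is the Alexander grading, up to a sign and a shift. The only generator with $\nu=0$ is $\{d_1,\dots,d_n\}$, so this is an extreme grading of the homology. By (K1) and (K2),
\begin{equation}\label{nu}
\text{the homology in degree $\nu=1$ has dimension }\dim\HFK(\overline Y,\overline K;1-g)+1 .
\end{equation}

\subsection{Making the diagram nice}
An \emph{$a$-gap} is a segment of $\partial F$ between adjacent endpoints of $a_k$ and $a_{k+1}$; we define \emph{$c$-gaps} likewise. The other four segments of $\partial F$ contain the basepoints. In this subsection a region is a component of $F\setminus(\ba\cup\bc)$. Regions are discs. We count gaps among their sides, so that a region without a basepoint has an even number $2m$ of sides. It is a \emph{bigon} if $m=1$, a \emph{square} if $m=2$, and \emph{bad}, with \emph{badness} $m-2$, otherwise.

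Above the axis, all pieces of the diagram without a basepoint have four sides. The diagram is therefore nice if $F$ has no bad regions. We adapt the algorithm of \cite{SW} so that, as in \cite{Pl}, all moves take place in the page.

\begin{Lemma}\label{nice}
After an isotopy of $\bc$ supported in the interior of $F$, there are no bad regions.
\end{Lemma}
\begin{proof}
We first arrange the following property.
\begin{itemize}
\item[$(*)$] From each $a$-gap, a column of squares, crossed from side to opposite side, leads to a region with a basepoint.
\end{itemize}
This holds for $\bb'$ in place of $\bc$, by Figure~\ref{fig}. The union of $\bb'$ and the $c$-gaps is a spine of $F$. Isotope $\bc$ into a thin neighbourhood of this spine, so that away from the $c$-gaps it consists of parallel copies of the arcs of $\bb'$. Then $(*)$ holds for $\bc$.

The \emph{distance} of a region is the least number of crossings with $\ba$ of a path in $F\setminus\bc$ joining it to a basepoint. Let $D$ be the largest distance of a bad region, and let $R$ have the least badness among the bad regions of distance $D$. Take a minimal path $\delta_1$ from a region with a basepoint to $R$. Continue it by a path $\delta_2$ which leaves $R$ through the third side after the side of entry, goes straight across squares of distance at least $D$, and stops as soon as it enters any other region $R'$.

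The path $\delta_2$ never enters a column of $(*)$ or reaches an $a$-gap, since it would first have to pass through a region with a basepoint. It crosses only edges of $\bc$, each of which separates the disc of $F\setminus\ba$ containing $\delta_2$. So it visits no region twice, and it does stop. The region $R'$ is a bigon, or has distance less than $D$, or is another bad region of distance $D$. The path $\delta_1\delta_2$ is embedded, because the regions visited by $\delta_1$ before $R$ have distance less than $D$.

Drag the edges crossed by $\delta_2$ back along $\delta_1\delta_2$, as nested fingers, until their tips just enter the initial region. This has the following effects.
\begin{itemize}
\item The intermediate regions of $\delta_1$ are cut in two.
\item $R$ is cut into a square and a region with two sides fewer than $R$.
\item $R'$, or one of its halves, gains two sides.
\item The squares crossed by $\delta_2$ are replaced by squares, and all further new regions are squares or bigons.
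\end{itemize}
A column of $(*)$ met by $\delta_1$ is merely subdivided, so $(*)$ persists. No bad region has greater distance than the region it came from. Indeed, a minimal path of length at most $D$ does not cross $\delta_2$, and if it crosses $\delta_1$ it can be rerouted alongside the fingers.

Thus $D$ does not increase, and neither does the total badness at distance $D$. If this total stays the same, one unit of badness has passed from $R$ to a region which was at least as bad, so the sum of the squares of the badnesses at distance $D$ has increased. That sum is at most the square of the total. Hence the process terminates.
\end{proof}

\subsection{The differential}
\begin{proof}[Proof of Proposition~\ref{first}]
By Lemmas~\ref{isotopy} and~\ref{nice} we may assume that the diagram is nice. By \eqref{nu} it is enough to identify its summand $\nu=1$ with $C(f)$.

A generator with $\nu=1$ has one coordinate $q$ in $F$, and its other coordinates lie in sets $\beta_i\cap\alpha_j$ with $i\le j$. Its permutation therefore consists of a cycle $(i_0\,\dots\,i_m)$, with $i_0<\dots<i_m$ and $q\in c_{i_m}\cap a_{i_0}$, and of fixed indices $k$ with coordinate $d_k$. Omitting the $d_k$ gives a bijection with the generators of $C(f)$. We take the inputs of a domain to be the corners where its counterclockwise boundary passes from $\beta$ to $\alpha$. (The other convention gives the dual complex.)

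\emph{Every term of $\partial_0+\partial_1$ gives an empty embedded bigon or square.}
A term of $\partial_0$ gives the square over $[-k,-j]\times[i,j]$, with inputs $r_{ij},r_{jk}$ and outputs $r_{ik},d_j$.

Now take a polygon which reads $N$ letters. By Lemma~\ref{polygons}(2), its part in $F$ is an immersed disc with $2+2N$ convex corners, and so has Euler measure $(1-N)/2$. This disc is tiled by bigons and squares, because the regions with basepoints are unbounded in $M$. Hence $N\le1$. If $N=0$ it is a holomorphic bigon of index one, which is embedded by (K3). If $N=1$, with letter $r_{ij}$, it is a rectangular grid of squares. The grid lines which start on the axis run along the disjoint embedded arcs $a_i,\dots,a_j$, or $c_i,\dots,c_j$, of $F$. So the vertices have distinct images and the disc is embedded. In the first case we attach to it the rectangle over $[-j,-i]\times[0,i]$. In the second we attach the band between $\beta_i$ and $\beta_j$ from the axis to $\alpha_j$. We obtain a square with inputs $q,r_{ij}$ and outputs $q',d_i$ or $q',d_j$ respectively.

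All these squares are empty. Their interior vertices lie on curves $\alpha_l$ or $\beta_l$ with $i<l<j$, and the coordinate on such a curve is $d_l$.

\emph{Every empty embedded bigon or square $P$ arises in this way, exactly once.}
A component of the part of $P$ above the axis has convex corners and avoids the basepoints. It is therefore a rectangle of the grid or a band which starts on the axis. A band runs between two $\alpha$-curves and is closed by a $\beta$-curve, or the other way round. A bigon thus lies in $F$, and is a polygon with $N=0$.

A square cannot lie in $F$, since only one of its inputs does. It cannot contain two bands either: they would run between the same two curves, and the oriented side on the curve of smaller index would point into $F$ at both ends, or out of $F$ at both ends. Three cases remain.
\begin{itemize}
\item $P$ lies over $[-k,-l]\times[i,j]$ with $i<j\le l<k$. Its inputs $r_{il}$ and $r_{jk}$ are letters of one word, so $l=j$.
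\item $P$ has a band between $\alpha_i$ and $\alpha_j$, closed by $\beta_l$, with $l\le i<j$. Its inputs are $r_{lj}$ and $q\in a_i$. Then $i=i_0\le l$, so $l=i$.
\item $P$ has a band between $\beta_i$ and $\beta_j$, closed by $\alpha_l$, with $i<j\le l$. Its inputs are $r_{il}$ and $q\in c_j$. Then $j=i_m\ge l$, so $l=j$.
\end{itemize}
These are the three kinds of square constructed above, and in each case the construction can be reversed uniquely.
\end{proof}

\section{The chain map from $C(f)$ to $CF(f)$}\label{s:OC}

We now prove the second equality of \eqref{chain}.

\begin{Prop}\label{second}
There is a quasi-isomorphism $C(f)\to CF(f)$.
\end{Prop}

\subsection{The cone as an invariant of a Lagrangian}
In $X=\overline M\times M$ consider the graph $\Gamma$ of $f$, the diagonal $\Delta$, and
\[ L_k=\vf^{-1}(b_k^*)\times b_k,\qquad L_\infty=\bigsqcup_k L_k,\qquad \cN=\Delta\cup\bigcup_{i,j}a_i\times a_j . \]
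Let $L$ be the image of $\Gamma$ or of $L_\infty$ under a compactly supported Hamiltonian isotopy. Outside a compact set, $L$ stays at a positive distance from $\cN$. We assume that $L$ meets $\Delta$ and the $a_i\times a_j$ transversely and avoids their mutual intersections. Define
\[ E(L)=C(L)\oplus CF(L), \]
where $CF(L)$ is generated by $L\cap\Delta$, and a generator of $C(L)$ consists of a word and a point $(p,q)\in L\cap(a_{i_m}\times a_{i_0})$.

Put $J^0=(-I)\oplus I$. Let $J_t$, $t\in[0,1]$, be compatible almost complex structures on $X$ which equal $J^0$ for $t$ near $0$ and whose metrics are uniformly equivalent to that of $J^0$. Let $\Theta$ be $\R\times[-1,1]$ cut open along a slit $(-\infty,s_0)\times\{0\}$, with $s_0\in[-\infty,\infty]$. A \emph{strip} is a map $u\colon\Theta\to M$ whose folding
\[ v\colon\R\times[0,1]\to X,\qquad v(s,t)=(u(s,-t),u(s,t)), \]
is $J_t$-holomorphic, has finite area and satisfies $v(s,1)\in L$. Given an input generator, we require $v$ to converge at $-\infty$ to its point of $L\cap\cN$, and we allow three types of strip.
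\begin{enumerate}
\item[(a)] There is no slit. The input and the output belong to $CF(L)$.
\item[(b)] The slit has a tip, the input belongs to $C(L)$ and the output to $CF(L)$. Going right along the upper bank and back along the lower bank, $u$ follows $a_{i_0},\dots,a_{i_m}$, with corners at $r_1,\dots,r_m$.
\item[(c)] The slit is the whole line, and the input and the output belong to $C(L)$. For some $l\le l'$, the upper bank, going right, follows $a_{i_0},\dots,a_{i_l}$ with corners at $r_1,\dots,r_l$. The lower bank, going left, follows $a_{i_{l'}},\dots,a_{i_m}$ with corners at $r_{l'+1},\dots,r_m$.
\end{enumerate}
The output is the limit of $v$ at $+\infty$, accompanied in case (c) by the unread letters $r_{l+1},\dots,r_{l'}$. The positions of the tip and of the corners are free. Let $\partial_1$ count the strips which are rigid modulo translation, let $\partial_0$ act on words as before, and put $\partial=\partial_0+\partial_1$.

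Choose a primitive $h_L$ of $((-\lambda)\oplus\lambda)|_L$. The \emph{action} of a generator is $h_L(p,q)+\int\lambda$, where the integral is taken along the path from $q$ to $p$ which follows $a_{i_0},\dots,a_{i_m}$ through $r_1,\dots,r_m$. For a generator of $CF(L)$ we omit the integral. By Stokes' theorem, each term of $\partial$ lowers the action by the area of the corresponding strip or triangle.

\begin{Lemma}\label{confine}
Given $L$, $J$ and $\Lambda>0$, there is a compact set $Z\subset X$ whose interior contains every folded strip of area at most $\Lambda$ with limits in $L\cap\cN$. For strips with these limits, the same $Z$ works if $J$ is slightly perturbed, or if $L$ and $J$ are changed arbitrarily outside $Z$.
\end{Lemma}
\begin{proof}
The map $v$ has boundary on $L\cup\cN$. This union of Lagrangians is locally contractible, and nearby points in it are joined within it by paths of length comparable to their distance. These properties, and the local isoperimetric inequality in $X$, hold with uniform constants, because at infinity $M$ is flat, the lines are straight and $f$ is a translation. Together with the uniform equivalence of the metrics, they are all that the proof of the monotonicity lemma requires \cite[Section 3]{CEL}. So there are $\epsilon,c>0$ such that $v$ has area at least $c$ in each $\epsilon$-ball which is centred on its image and stays away from $L\cap\cN$. Take $Z$ so large that any path from $L\cap\cN$ to $\partial Z$ passes through the centres of more than $\Lambda/c$ disjoint such balls inside $Z$.
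\end{proof}

\begin{Lemma}\label{complex}
For generic $J$, $E(L)$ is a chain complex. Its homology is independent of $J$ and invariant under compactly supported Hamiltonian isotopies of $L$.
\end{Lemma}
\begin{proof}
Near the slit, $u$ is a holomorphic map to $M$ with boundary on $\ba$, and the tip is an ordinary boundary point in a square root coordinate. Elsewhere $v$ is an ordinary Floer strip in $X$, with transverse Lagrangians at both ends. The standard analysis therefore applies \cite[Sections 8 and 9]{Se}; in the language of \cite{WW} these are quilts with one seam, similar to those of \cite{Ga}. By general position, a strip with a tip or a corner is nonconstant. Transversality is obtained by varying $J_t$ for $t>1/2$, as in \cite{FHS}. Lemma~\ref{confine} gives $C^0$ bounds, and exactness excludes sphere and disc bubbles.

A one-dimensional moduli space thus has two kinds of end. The strip may break, which gives $\partial_1^2$. Or some corners may collide and a rigid polygon on $\ba$ splits off. By Lemma~\ref{polygons}(1), this gives the terms of $\partial_1\partial_0$ in which the strip reads the new letter. The remaining terms of $\partial_1\partial_0$ cancel with $\partial_0\partial_1$, and $\partial_0^2=0$. Hence $\partial^2=0$. Letting $L$ and $J$ depend on $s$ gives continuation maps and their homotopies, with the same degenerations. For constant data the only rigid solutions are constant, so the continuation map is the identity.
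\end{proof}

For $L=\Gamma$, take $J_t=(-I_{-t})\oplus I_t$, where the generic family $I_t$, $t\in[-1,1]$, equals $I$ near $t=0$ and outside a compact set, and is matched by $f$ at $t=\pm1$. The boundary condition reads $u(s,1)=f(u(s,-1))$. Strips of type (a) are then the trajectories which define $CF(f)$. In type (c) we glue the image under $f$ of the lower half of $u$ on top of the upper half, and obtain the strips between $\ba$ and $\bc$ of Lemma~\ref{isotopy}. Therefore
\begin{equation}\label{cone}
E(\Gamma)=\operatorname{Cone}\bigl(C(f)\to CF(f)\bigr),
\end{equation}
where the map, which counts strips of type (b), is the open-closed map. We have to show that this cone is acyclic.

\subsection{Products of lines}
\begin{Lemma}\label{product}
The complex $E(L_\infty)=\bigoplus_kE(L_k)$ is acyclic.
\end{Lemma}
\begin{proof}
Fix $k$, write $b=b_k$ and $b^*=\vf^{-1}(b_k^*)$, and use $J^0$. The boundary condition splits into $u(s,1)\in b$ and $u(s,-1)\in b^*$. So all strips are regular, and the rigid ones are polygons; in type (c) one of the two halves is constant. Thus $E(L_k)$ is the bar complex
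\[ CF(b,b^*)\oplus\bigoplus_{i_0<\dots<i_m}CF(b,a_{i_0})\otimes CF(a_{i_0},a_{i_1})\otimes\dots\otimes CF(a_{i_m},b^*), \]
whose differential applies the polygon operations to consecutive factors in all possible ways.

The line $b$ misses $a_i$ for $i<k$ and meets $a_k$ only at $p_k$. Filter the complex by the number of indices greater than $k$. The associated graded complex is a direct sum of tensor products, each of which has as a factor the cone of
\begin{equation}\label{unit}
\mu^2(p_k,\cdot)\colon CF(a_k,\ell)\to CF(b,\ell),\qquad \ell\in\{a_{k+1},\dots,a_n,b^*\}.
\end{equation}
It suffices to show that \eqref{unit} is a quasi-isomorphism. This property is invariant under compactly supported isotopies of $b$ which keep $p_k$ as its only intersection with $a_k$.

The part of the plane between $W(b)$ and $W(a_k)$, to the north-west of $(-k,-k)$, lifts to two sectors with vertex $p_k$. The line $\ell$ meets them in a compact set. Push $b$ through the sectors towards $a_k$, until they are so thin along this set that $\ell$ crosses them only in short segments. Each point of $a_k\cap\ell$ is then joined to the nearest point of $b\cap\ell$ by one thin triangle, while all other triangles have area bounded below. So \eqref{unit} is a bijection on generators plus terms of lower action, and is an isomorphism.
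\end{proof}

\subsection{The long flow}
Let $Q_R=\{|x|\le R,\ |y|\le R\}\subset M$. Fix $R_0>2n$ such that the interior of $Q_{R_0}$ contains the support of $\vf$.

\begin{Lemma}\label{long}
Let $R>R_0$. For all large $T$ there is a Lagrangian $\Gamma_T$, obtained from $\Gamma$ by a compactly supported Hamiltonian isotopy, such that:
\begin{enumerate}
\item $\Gamma_T$ coincides with $L_\infty$ in $Q_R\times Q_R$, and $\Gamma_T\cap\cN=L_\infty\cap\cN$;
\item on $L_k\cap(Q_R\times Q_R)$, the difference $h_{\Gamma_T}-h_{L_\infty}$ is a constant of the form $kT+O(1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $Q=Q_{R+1}$. Let $\chi\colon\R\to[0,1]$ have compact support and equal $1$ on $[-R-1,R+1]$. Let $\eta(y)$ equal $Ty$ on that interval and $\kappa y$ for large $|y|$, with $\eta'\ge\kappa/2$. Let $\psi'$ be the time-one map of
\[ H=-(1-\chi(x))\,\kappa y-\chi(x)\,\eta(y). \]
Since $H+\kappa y$ has compact support, the graph $\Gamma'$ of $\psi'\circ\vf$ is obtained from $\Gamma$ by a compactly supported Hamiltonian isotopy.

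The flow of $H$ is horizontal where $|x|\le R+1$. It decreases $x$ except at the $p_k$, at a rate of at least $2n$ outside the small discs. In particular it fixes only the $p_k$, and it moves every point of $\ba\setminus Q_{R_0}$ to the left of $\ba$. It follows that $\Gamma'\cap\cN\subset Q_{R_0}\times Q_{R_0}$. Moreover an orbit which leaves $Q$ never returns, so $\Gamma'$ coincides in $Q\times Q$ with the graph of $\psi_T\circ\vf$.

There is a $t_0$ such that any orbit of $\psi_t$ which stays in $Q$ for a time $T>2t_0$ lies, apart from its first and last $t_0$ units of time, in the $\zeta$-chart of a single $p_k$. In this chart $\psi_t(\zeta_1,\zeta_2)=(e^{-t}\zeta_1,e^t\zeta_2)$. Its graph is parametrised by
\[ \bigl((\zeta_1,e^{-t}\zeta_2),\,(e^{-t}\zeta_1,\zeta_2)\bigr), \]
and converges smoothly to $b_k^*\times b_k$ as $t\to\infty$. Taking $t=T-2t_0$ and applying $(\vf^{-1}\circ\psi_{-t_0})\times\psi_{t_0}$, we see that $\Gamma'$ converges smoothly to $L_\infty$ in $Q\times Q$.

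The components of $L_\infty$ in $Q\times Q$ are discs. So a small Hamiltonian isotopy supported in $Q\times Q$ takes $\Gamma'$ to a Lagrangian $\Gamma_T$ which equals $L_\infty$ in $Q_R\times Q_R$. No new intersections with $\cN$ appear, since $L_\infty$ stays away from $\cN$ outside $Q_{R_0}\times Q_{R_0}$. This proves (1).

The form $\psi'^*\lambda-\lambda$ has as a primitive the integral of $\lambda(X_H)+H$ along the orbits. Its value at $p_k$ is $H(p_k)=kT$. Composition with $\vf$ and the final small isotopy change the primitive by bounded amounts, which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{second}]
Let $\Lambda$ bound the differences of action in $E(L_\infty)$. Let $Z$ be given by Lemma~\ref{confine} for $L_\infty$, $J^0$ and $\Lambda$. Choose $R$ with $Z\subset Q_R\times Q_R$, then $T$ large, and then $J$ close to $J^0$ and regular for both $L_\infty$ and $\Gamma_T$.

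By Lemma~\ref{long}, $E(\Gamma_T)$ has the same generators as $\bigoplus_k E(L_k)$, and the actions in the $k$-th summand are shifted by a constant $kT+O(1)$. Since $T$ is large, the differential cannot increase $k$, so $k$ defines a filtration. A strip which preserves $k$, whether for $\Gamma_T$ or for $L_\infty$, has area at most $\Lambda$. It therefore lies in $Z$, where the two Lagrangians coincide. Thus the associated graded complex of $E(\Gamma_T)$ is $E(L_\infty)$, which is acyclic by Lemma~\ref{product}. Hence $E(\Gamma_T)$ is acyclic, and by Lemma~\ref{complex} so is the cone \eqref{cone}.
\end{proof}

\section{Proof of the isomorphism}\label{s:end}

It remains to compare the translation at infinity with the boundary behaviour of $\widehat\vf$.

\begin{Prop}\label{third}
$\dim HF(f)=\dim HF^\sharp(\vf)+1$.
\end{Prop}

Choose a circle $\gamma=\{\rho=\rho_0\}$ in the collar of $S$, on the inner side of the Morse--Bott perturbation, on which $\widehat\vf$ rotates by an angle $-G_0'(\rho_0)\in(0,2\pi)$. Let $U\cong[\rho_0,\infty)\times S^1$ be the end of $M$ bounded by $\gamma$, with $\omega=d\rho\wedge d\theta$. If $G\colon U\to\R$ agrees with $G_0$ near $\gamma$ up to a constant, let $\vf_G$ be the time-one map of $G$ on $U$, extended by $\widehat\vf$ to the rest of $M$.

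Call a Morse function \emph{slow} if neither its flow nor the linearised flow at a critical point has a nonconstant orbit of period at most one. For slow functions, the index of a Floer trajectory in $U$ is the difference of the Morse indices. Extend $G_0$ to $U$ as a slow function, increasing in $\rho$ beyond the collar and eventually linear. By the maximum principle, $CF(\vf_{G_0})=CF(\widehat\vf)$. The next lemma is a simple case of the blocking argument of \cite{CGH1}.

\begin{Lemma}\label{block}
Let $u$ be a Floer trajectory for $\vf_G$, or a continuation trajectory between two such maps, with $G$ slow at both ends and $dG$ fixed near $\gamma$. If its input lies in $U$, then $u$ stays in $U$.
\end{Lemma}
\begin{proof}
Trivialise the mapping torus over $U$ by the flow, so that $du+X_G\otimes dt$ is complex linear there. Take a circle $\{\rho=\rho_1\}\subset U$ close to $\gamma$ and transverse to $u$. On it $X_G=\tau\partial_\theta$ with $\tau>0$. Let $\Omega\subset\R\times S^1$ be the preimage of $\{\rho\ge\rho_1\}$. Along $\partial\Omega$ the function $\rho\circ u$ decreases outwards, so complex linearity makes $u^*d\theta+\tau\,dt$ positive on the negatively oriented boundary. Also $\int_{\partial\Omega}u^*d\theta=0$ by Stokes' theorem, since the limits in $U$ are constant orbits. If $\partial\Omega$ were nonempty, we would get $\int_{\partial\Omega}dt<0$. But $\Omega$ contains the input end of the cylinder, so this integral is $0$ or $1$.
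\end{proof}

\begin{proof}[Proof of Proposition~\ref{third}]
First, $HF(f)\cong HF(\psi_\epsilon\circ\vf)$ for every $\epsilon>0$. To see this, conjugate $f$ by the Hamiltonian flow of $xy$, cut off so as to vanish on $Q_{R_0}$. This leaves $\vf$ alone and rescales the Hamiltonian $-\kappa y$, outside a compact set, by any positive factor we wish. A compactly supported Hamiltonian isotopy then leads to $\psi_\epsilon\circ\vf$. Here and below, the $C^0$ bounds come from Lemma~\ref{confine}, whose proof applies to these graphs with $\Delta$ in place of $\cN$.

Next choose a Morse function $P$ on $U$ which has only saddles, equals $-\rho$ plus a constant near $\gamma$, and equals $-y$ outside a compact set. (Take the height of a hill on an inclined plane, remove the top of the hill and pass to the connected double cover.) Let $\sigma$ vanish on $[0,1]$, with $\sigma''>0$ on $(1,2)$ and $\sigma'=2$ on $[2,\infty)$. For large $N$, the function
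\[ P_N=P+N\sigma(|W|/N) \]
tends to $+\infty$ at infinity. It has exactly two more critical points than $P$. They are minima, and lie over the point of the positive $y$-axis where $\sigma'(|W|/N)=1$.

The first and second derivatives of $P$ and $P_N$ are bounded independently of $N$. We can therefore fix $\epsilon$ so small that $\epsilon P$ and all the $\epsilon P_N$ are slow. Adjust their slopes near $\gamma$, within $(-2\pi,0)$, to match $G_0$, and call the results $G_1$ and $G_2$. Outside a high level circle of $G_2$, use action-angle coordinates to modify $G_2$ so that it stays slow, gains no critical points, and equals $G_0$ plus a constant near infinity.

The maps $\vf_{G_1}$ and $\psi_\epsilon\circ\vf$ differ by a compactly supported Hamiltonian isotopy, so $HF(\vf_{G_1})\cong HF(f)$. By Lemma~\ref{block} and the index formula, the two minima $e_1,e_2$ of $G_2$ are cycles. The other fixed points of $\vf_{G_2}$ are those of $\vf_{G_1}$, and their differences of action do not depend on $N$. As $N$ grows, the two maps agree on arbitrarily large compact sets. So for large $N$, Lemma~\ref{confine} gives
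\[ CF(\vf_{G_1})=CF(\vf_{G_2})/\langle e_1,e_2\rangle . \]

Finally, continuation maps give mutually inverse isomorphisms between $HF(\vf_{G_0})$ and $HF(\vf_{G_2})$. By Lemma~\ref{block} and the index formula, both send minima to sums of minima. Hence the span of $[e]$ and the span of $[e_1],[e_2]$ have the same dimension $r$. The long exact sequences of the two quotients give
\[ \dim HF^\sharp(\vf)=\dim HF(\vf_{G_0})+1-2r,\qquad \dim HF(f)=\dim HF(\vf_{G_0})+2-2r. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{first}, \ref{second} and~\ref{third} are the three equalities in \eqref{chain}. So $\HFK(\overline Y,\overline K;1-g)$ and $HF^\sharp(\vf)$ have the same finite dimension.
\end{proof}

\end{document}
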